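# Sharp and Explicit Asymptotics for the Dirac Energy of the Magnetic Schrödinger Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the two-dimensional Schrödinger operator with a strong non-degenerate magnetic field, we compute $\iint \omega(x,y)|e_h(x,y,0)|^2\,dx\,dy$ with remainder $O(\mu^{-1}h^{-1-\kappa})$. Here $\kappa\in(0,2)$ is the order of the singularity of $\omega$. One explicit principal part serves for all $\mu_0\le\mu\le h^{-1}$.

## 0. Introduction

The subject of this paper is the Dirac energy
$$I=\iint\omega(x,y)\,|e(x,y)|^2\,\psi_2(x)\psi_1(y)\,dx\,dy,\tag{0.1}$$
where $e$ is the kernel of the projector $E=1_{(-\infty,0]}(A)$. The operator $A$ is self-adjoint in $L^2(\mathbb R^2)$ and acts on $C_0^\infty(B)$, $B=B(0,1)$, by
$$A=\tfrac12\Big(\sum_{j,l}P_jg^{jl}P_l-V\Big),\qquad P_j=hD_j-\mu V_j.\tag{0.2}$$
The coefficients are smooth and real, $(g^{jl})>0$, and $\psi_1,\psi_2\in C_0^\infty(B)$. The weight is $\omega(x,y)=\Omega(x,y;x-y)$, where $\Omega(x,y;r)$ is smooth for $r\ne0$ and homogeneous of degree $-\kappa$ in $r$, $0<\kappa<2$. With $g=\det(g^{jl})^{-1}$ and $F=g^{-1/2}|\partial_1V_2-\partial_2V_1|$, we assume, as Ivrii does in [2], that
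$$V>0,\qquad F>0,\qquad\nabla(V/F)\ne0\qquad\text{in }B.\tag{0.3}$$

Bounded $\mu$ was treated in [1]. For large $\mu$, Ivrii [2] obtained the remainder $O(\mu^{-1}h^{-1-\kappa})$, with a logarithmic loss at $\kappa=1$. Following him, we call this remainder *sharp*. His principal part is a Tauberian expression containing the propagator of $A$. The main theorem of [2] replaces it by the Weyl expression, with the larger remainder
$$O\big(\mu^{-1}h^{-1-\kappa}+(\mu^{2\kappa+1}+\mu^{3\kappa})h^{-1}+\mu^2h^{-1/2-\kappa}|\log h|^{1/2}\big)\tag{0.4}$$
for $\mu\lesssim(h|\log h|)^{-1/4}$, and with another bound up to $\mu\asymp(h|\log h|)^{-2/5}$. Estimate (0.4) is sharp at most for $\mu\lesssim(h|\log h|)^{-1/6}$.

The closest later work is [3]. It also admits non-degenerate critical points of $V/F$ and dimension three, neither of which is considered here. It develops Weyl, magnetic Weyl and pilot-model approximations, but by its own account it does not always achieve sharpness and explicitness together. We achieve both under (0.3).

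Let $w(x,r)$ be the value of $\omega\psi_2\psi_1$ at $(x+\frac r2,x-\frac r2)$, and let $\hat w(x,\xi)=\int e^{-i\xi\cdot r}w\,dr$. For a function $\Sigma(x,k)$ put
$$\mathcal I[\Sigma]=(2\pi h)^{-4}\iint\hat w(x,k/h)\,\Sigma(x,k)\,dx\,dk.\tag{0.5}$$
With $|\xi|_x^2=\sum g^{jl}\xi_j\xi_l$, define two functions of $(x,k)$:
$$\Sigma^{\rm W}(s,t)=\operatorname{area}\{\xi:\ |\xi|_x^2\le s,\ |\xi+k|_x^2\le t\},$$
$$\Sigma^{\rm MW}(s,t)=2\pi\mu hF\sqrt g\sum_{\substack{n\ge0:\ (2n+1)\mu hF\le s\\ m\ge0:\ (2m+1)\mu hF\le t}}\mathcal L_{nm}\Big(\frac{|k|_x^2}{2\mu hF}\Big).$$
Here $\mathcal L_{nm}(u)=\mathcal L_{mn}(u)=\frac{n!}{m!}u^{m-n}L_n^{m-n}(u)^2e^{-u}$ for $m\ge n$, and $L_n^j$ are the Laguerre polynomials. Then
$$\mathcal I^{\rm W}=\mathcal I[\Sigma^{\rm W}(V,V)],\qquad\mathcal I^{\rm MW}=\mathcal I[\Sigma^{\rm MW}(V,V)]$$
are the Weyl and magnetic Weyl expressions, with coefficients frozen at $\frac12(x+y)$. Finally, introduce the drift velocity and two shifted potentials:
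$$v=\frac{1}{2\mu\sqrt g}\Big(\partial_2\frac VF,\,-\partial_1\frac VF\Big),\qquad V_\pm=V\pm k\cdot v.$$
Our main result, Theorem 3.6, says that for all $\mu_0\le\mu\le h^{-1}$ and $0<\kappa<2$,
$$\begin{gathered}I=\mathcal I[\Sigma]+O(\mu^{-1}h^{-1-\kappa}),\\ \Sigma=\Sigma^{\rm W}(V,V)+\Sigma^{\rm MW}(V_-,V_+)-\Sigma^{\rm W}(V_-,V_+).\end{gathered}\tag{0.6}$$
As a consequence, (0.4) improves in the whole range to
$$I=\mathcal I^{\rm W}+O\big(\mu^{-1}h^{-1-\kappa}+\mu^{1+\kappa}h^{-1}+\mu^2h^{-\kappa}\big),\tag{0.7}$$
with a factor $1+|\log\mu h|$ in the last term if $\kappa=1$. For $\kappa<1$ we compute the term of order $\mu^{1+\kappa}h^{-1}$, which shows that it cannot be removed.

In Section 1 we replace $E$ by a model projector with a small error in trace norm. In Section 2 the Fourier transform of $|e|^2$ in $x-y$ is written through matrix elements between Landau levels. In Section 3 we deform these to the constant-field matrix elements and prove (0.6). The first variation in this deformation is controlled by parity and a division argument, so loops of trajectories never have to be counted. Section 4 deals with the two Weyl approximations.

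We use the standard semiclassical calculus of [5]: composition, functional calculus, Beals's lemma, elliptic parametrices, the WKB construction and Egorov's theorem.

## 1. Estimates

### 1.1. Canonical Form

Put
$$\rho=\mu^{-1},\qquad\sigma=\rho^2,\qquad\eta=\mu h\le1,\qquad\hbar=h/\mu=\sigma\eta.$$
(In [2], $\hbar$ denotes our $\eta$.) Note that $h^2\le\hbar\le\min(h,\sigma)$. Throughout, $\mu\ge\mu_0$ with $\mu_0$ large. The sign $\equiv$ means equality modulo $O(h^\infty)$, in trace norm for operators.

Fix $\bar x\in B$. By (0.3) there are coordinates near $\bar x$ in which $x_2=V/2F$ and the magnetic two-form is $dx_1\wedge dx_2$. Then $F\sqrt g=1$. We choose the gauge $(V_1,V_2)=(-x_2,0)$ and treat functions as half-densities, so that $|e|^2dx\,dy$ is unchanged. Set
$$\zeta=(\hbar D_1+x_2,\ \hbar D_2),\qquad X=x-J\zeta,\qquad J\zeta=(-\zeta_2,\zeta_1).$$
Then $[\zeta_1,\zeta_2]=i\hbar$, $[X_1,X_2]=-i\hbar$, and $X$ commutes with $\zeta$.

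Let $\operatorname{Op}$ be the $\hbar$-Weyl quantization. Modulo $\hbar^2$ times a smooth function of $x$, the symbol of $\sigma A$ is
$$p=F(x)\big(\tfrac12\gamma(x)\zeta\cdot\zeta-\sigma x_2\big),\qquad\gamma=F^{-1}(g^{jl}),\quad\det\gamma=1.$$
The model is
$$H=\tfrac12|\zeta|^2-\sigma X_2=\sigma(\mathcal N-X_2),\qquad\mathcal N=\tfrac12|z|^2,\quad z=\zeta/\rho.$$
Since $[z_1,z_2]=i\eta$, the oscillator $\mathcal N$ has eigenvalues $\lambda_n=(n+\frac12)\eta$. Its normalized eigenfunctions are denoted by $\Upsilon_n$. We write $\partial_\vartheta$ for the angular derivative in $\zeta$ or $z$. *Flat* means vanishing to infinite order at $\{\zeta=0,\sigma=0\}$.

The formal part of the next reduction is well known; see [4, Ch. 6] and [6]. The flat remainder is removed by a classical wave operator, a device found in Nelson [7].

**Proposition 1.1.** *There are symplectomorphisms $\Phi=\Phi_\sigma$, generated by compactly supported time-dependent Hamiltonians smooth in $\sigma\in[0,\sigma_0]$, such that $\Phi_0$ fixes $\{\zeta=0\}$ pointwise and, in a neighbourhood $\mathcal O$ of $(\bar x,0)$,*
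$$p\circ\Phi=(q_0+q_1)H,\qquad x\circ\Phi=X+M(X)\zeta+O(|\zeta|^2+\sigma),\qquad M=J\gamma^{-1/2}.\tag{1.1}$$
*Here $q_0>0$ is a smooth function of $(X,|\zeta|^2,\sigma)$, while $q_1$ is flat and vanishes where $|H|\le\epsilon\sigma$.*

*Proof.* Give $\zeta$ weight 1 and $\sigma$ weight 2, and write $O_m$ for terms of weight at least $m$. The matrix $\gamma^{-1/2}$ is the exponential of a traceless one. Hence the flow of a Hamiltonian quadratic in $\zeta$ sends $(X,\zeta)$ to $(X,\gamma(X)^{-1/2}\zeta)+O_2$. This turns $p$ into $F(X)H+O_3$. All later maps are $\mathrm{id}+O_2$, which gives the formula for $x\circ\Phi$.

A Hamiltonian $G$ of weight $m\ge3$ changes the symbol by $\pm F\partial_\vartheta G+O_{m+1}$. So the terms that are not rotation invariant can be removed one weight at a time. By Borel's lemma the symbol becomes $f(X,|\zeta|^2,\sigma)+r$, with $r$ flat and $f=FH+O_4$. By the implicit function theorem,
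$$f=q_0\cdot\big(\tfrac12|\zeta|^2-\sigma Y(X,\sigma)\big),\qquad q_0>0,\quad Y=X_2+O(\sigma).$$
A Hamiltonian isotopy of the $X$-plane, of size $O(\sigma)$, turns $Y$ into $X_2$. The symbol is now $p_0+r$ with $p_0=q_0H$.

Take small $d,\epsilon>0$. Let $r_1$ be $r$ times a smooth cutoff in $(X,H/\sigma)$, equal to 1 on $\{|X-\bar x|\le d,\ |H|\le2\epsilon\sigma\}$ and supported in the set twice as large. There $|\zeta|\le C\rho$, so $r_1=O(\sigma^\infty)$ with all derivatives, including those in $\sigma$.

Let $\Phi^0_t$ and $\Phi^1_t$ be the flows of $p_0$ and $p_0+r_1$. The first conserves $|\zeta|$ and $p_0$. On its trajectories through $\operatorname{supp}r_1$ we have $\dot X=\sigma\big((\pm q_0,0)+O(\epsilon)\big)$. So there is $t_*\asymp d/\sigma$ at which they have all left $\{|X-\bar x|\le2d\}$ while staying $O(d)$-close to $\bar x$. For $|t|\le t_*$, the point $X(t)$ is a smooth function of $\sigma t$, $\sigma$ and the initial $(X,|\zeta|^2/\sigma)$, and $\zeta$ is rotated through $\sigma^{-1}$ times such a function. Thus each derivative of $\Phi^0_t$ is bounded there by a power of $\sigma^{-1}$.

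The map $\Phi^0_{-t_*}\Phi^1_{t_*}$ is generated by $r_1\circ\Phi^0_t$, $0\le t\le t_*$. Hence it is $\mathrm{id}+O(\sigma^\infty)$, and so is its inverse $\Phi'$. Moreover,
$$(p_0+r)\circ\Phi'=p_0+r_1\circ\Phi^0_{t_*}+(r-r_1)\circ\Phi'.$$
The new remainder is flat and vanishes for $|X-\bar x|\le d/2$, $|H|\le\epsilon\sigma$. Near $(\bar x,0)$ we therefore have $|H|\ge c(|\zeta|^2+\sigma)$ on its support. Dividing it by $H$ gives $q_1$. ∎

Quantizing the Hamiltonians gives a unitary $U$. By Egorov's theorem, $U^*\operatorname{Op}(c)U$ has symbol $c\circ\Phi+O(\hbar^2)$, with a full expansion whose terms are smooth in $\sigma$. Put
$$\mathcal E=1_{(-\infty,0]}(H),\qquad\tilde E=U\mathcal EU^*.$$

### 1.2. Replacing the Projector

Let $\Pi$ be the quantization of a rotation-invariant cutoff supported in $\mathcal O$ and equal to 1 near $(\bar x,0)$. Let $\psi_0$ be a cutoff in the chart, equal to 1 near the projection of $\Phi(\mathcal O)$. Choose a neighbourhood $\mathcal X$ of $\bar x$ so small that $U\Pi U^*=1$ microlocally near $\overline{\mathcal X}\times\{\zeta=0\}$. From now on $\psi\in C_0^\infty(\mathcal X)$. Fix a real $\chi\in C_0^\infty(\mathbb R)$ equal to 1 on a sufficiently long interval $[0,C]$.

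**Proposition 1.2.** *(i) Locally uniformly in $B$, both $|e(x,y)|$ and $\int|e(x,y)|^2dy$ are $O(h^{-2})$.*

*(ii) If $c\in S(1)$ vanishes near $\{\zeta=0\}$, then $\zeta^\alpha\operatorname{Op}(c)\psi_0E\equiv0$ for every $\alpha$. The same holds for $\tilde E$.*

*(iii) $\psi U\mathcal E\equiv\psi U\Pi\mathcal E\equiv\psi U\mathcal E\chi(\mathcal N)$, and the kernel of $\psi\tilde E\psi$ is $O(h^{-2})$.*

*Proof.* For $u\in\operatorname{Ran}E$, the function $u_t=\cos(t\sqrt{-2A}/h)u$ satisfies $\|u_t\|\le\|u\|$ and $(h^2D_t^2+2A)u_t=0$. Rescale a ball of radius $h$ to unit size and gauge away a constant vector potential. Since $\mu h\le1$, the equation becomes uniformly elliptic with uniformly smooth coefficients. Hence $|u(x)|\le Ch^{-1}\|u\|$, which gives (i).

Multiplied by $\sigma$, the same equation is $\hbar$-elliptic where $|\zeta|\ge\epsilon$, provided $\sigma$ is small. A parametrix gives (ii) for $E$. The argument also applies to $H$ and $\mathcal E$, and Egorov's theorem transfers the conclusion to $\tilde E$.

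The first relation in (iii) follows from (ii). The second holds because $X_2$ is bounded on the microsupport of $\Pi$ and $\mathcal N\le X_2$ on $\operatorname{Ran}\mathcal E$. Both persist after applying $\zeta^\alpha$. Next, $U^*\zeta_jU=\sum_lC_{jl}\zeta_l+\sigma C_j$ with bounded pseudodifferential operators $C_{jl},C_j$, and $\|\zeta^\alpha\chi(\mathcal N)\|\le C\rho^{|\alpha|}$. So $P^\alpha\psi U\mathcal E$ is uniformly bounded for $|\alpha|\le2$. Sobolev's inequality on discs of radius $h$ gives the kernel bound. ∎

**Proposition 1.3.** $\ \|\psi(E-\tilde E)\psi\|_1+\|(1-\psi_0)E\psi\|_1\le C\eta^{-1}$.

*Proof.* Put $\mathcal J=\psi_0U$. By Proposition 1.2, $E\psi\equiv E\mathcal J\Pi U^*\psi$ and $\psi\mathcal J\Pi\mathcal E\equiv\psi U\mathcal E$. Also $(1-\psi_0)\mathcal J\Pi\equiv0$. It therefore suffices to prove
$$\|E\mathcal J\Pi-\mathcal J\Pi\mathcal E\|_1\le C\eta^{-1}.\tag{1.2}$$
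We use a localized form of the classical semigroup solution of Sylvester's equation.

*Step 1: operator classes.* Let $\mathcal P$ be the algebra of compactly microlocalized operators with symbols bounded uniformly in $h,\mu$. Let $\mathcal P_0\subset\mathcal P$ consist of those with rotation-invariant symbols. Let $\mathcal R$ consist of the operators which, for every $N$, have the form $\sum_{j\le N}\hbar^{N-j}C_jH^j$ with $C_j\in\mathcal P$.

Since $[H,\mathcal P]\subset\hbar\mathcal P$, the class $\mathcal R$ is a two-sided ideal and $[H,\mathcal R]\subset\hbar\mathcal R$. Also $[H,\mathcal P_0]\subset\sigma\hbar\mathcal P_0$. Put
$$\mathcal G_j=(\sigma\hbar)^j\mathcal P_0+\hbar^j\mathcal R.$$

We may take $\mathcal O$ small, cut off $q_1$, and extend $q_0$ invariantly so that it is constant at infinity and $q_0,\ q_0+q_1\ge2c>0$. Flat functions vanishing for $|H|\le\epsilon\sigma$ are stable under $\partial_X$, $\partial_\zeta$ and division by $H$. Hence $\operatorname{Op}(q_1)=\operatorname{Op}(q')H+\hbar\operatorname{Op}(q'')$ with $q',q''$ of the same kind. Iteration gives $\operatorname{Op}(q_1)\in\mathcal R$.

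Let $Q=\operatorname{Op}(q_0+q_1)$. By Cauchy's formula and Beals's lemma, $e^{-\tau Q}$ has symbol $O(e^{-c\tau})$ in $S(1)$ for $\tau\ge0$. By Duhamel's formula it differs from $e^{-\tau\operatorname{Op}(q_0)}$ by an element of $\mathcal R$. So it acts on each $\mathcal G_j$ with exponentially decaying bounds.

*Step 2: trace norms.* For $C\in\mathcal P$, $\sigma\hbar\lesssim\delta\lesssim1$ and $|\alpha|\le1$, we claim
$$\|C\zeta^\alpha1_{[-\delta,\delta]}(H)\|_1\lesssim(\delta+\sigma)^{|\alpha|/2}\,\delta\hbar^{-2}.\tag{1.3}$$
Indeed, $C\equiv C'(1+X_1^2)^{-1}1_{\{|X_2|\le C_0\}}$ with $C'$ bounded. For an interval $\Delta$ of length $\hbar$, scaling gives $\|(1+X_1^2)^{-1}1_\Delta(X_2)\|_1\lesssim1$. There are $O((1+\delta/\sigma)\eta^{-1})$ relevant levels $n$. On each of them $X_2$ lies in an interval of length $O(\min(1,\delta/\sigma))$, and $\|\zeta_j\Upsilon_n\|\lesssim(\delta+\sigma)^{1/2}$. Summation gives (1.3). If $C\in\mathcal R$ and $\alpha=0$, one gains a further factor $(\delta+\hbar)^2$.

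*Step 3: a parametrix.* Since $H$ is quadratic, $\operatorname{Op}((q_0+q_1)H)-QH+\frac12[Q,H]\in\hbar^2\mathcal P$. Egorov's theorem contributes another term in $\hbar^2\mathcal P$. Split the symbols of these terms into their angular mean and a part vanishing at $\zeta=0$, and recall that $\hbar\le\sigma$. For $C\in\mathcal P$ microsupported in $\mathcal O$, we obtain
$$\sigma A\mathcal JC\equiv\mathcal J(QH+D+D')C,\qquad D\in\mathcal G_1,\quad D'\in\mathcal G':=\hbar^2(\mathcal P\zeta_1+\mathcal P\zeta_2+\hbar\mathcal P).$$
The map $LC=Q[H,C]+DC$ sends $\mathcal G_j$ to $\mathcal G_{j+1}$. Define
$$C_0(\tau)=e^{-\tau Q}\Pi\in\mathcal G_0,\qquad C_1(\tau)=-\int_0^\tau e^{-(\tau-\tau')Q}LC_0(\tau')\,d\tau'\in\mathcal G_1.$$
Both are microsupported in $\mathcal O$ and decay exponentially in $\tau$, together with their derivatives.

Let $\varphi(\lambda/\delta)$ be an element of a dyadic partition of unity on $\{\lambda\ge\sigma\hbar\}$. Only $\delta\lesssim1$ matters, since $\Pi$ is compactly microlocalized. Put
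$$Y(t)=\big(C_0(t\lambda)+\lambda^{-1}C_1(t\lambda)\big)\varphi(\lambda/\delta)\Big|_{\lambda=H}.$$
Here $H$ is substituted on the right, by Fourier transformation in $\lambda/\delta$. Then $Y(0)=\Pi\varphi(H/\delta)$, and up to $O(h^\infty e^{-c\delta t})$,
$$(\partial_t+\sigma A)\mathcal JY=\mathcal J\big(\lambda^{-1}LC_1+D'C_0+\lambda^{-1}D'C_1\big)\varphi(\lambda/\delta)\Big|_{\lambda=H}.$$
The bracket and its derivatives $(\delta\partial_\lambda)^j$ are $O(e^{-c\delta t})$ in $\delta^{-1}\mathcal G_2+\mathcal G'$. Integrate the derivative of $e^{t\sigma A}E\mathcal JY(t)$ over $t>0$. Since $\|e^{t\sigma A}E\|\le1$, estimate (1.3) yields
$$\|E\mathcal J\Pi\varphi(H/\delta)\|_1\lesssim\frac{\sigma^2+(\delta+\hbar)^2}{\delta}+(\delta+\sigma)^{1/2}.$$
The dyadic sum is $O(\sigma/\hbar+1+\rho|\log h|)=O(\eta^{-1})$. The zone $|H|\lesssim\sigma\hbar$ contributes $O(\eta^{-1})$ directly by (1.3).

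Thus $\|E\mathcal J\Pi(1-\mathcal E)\|_1\le C\eta^{-1}$. The same argument with $\lambda,t<0$ bounds $(1-E)\mathcal J\Pi\mathcal E$, and (1.2) follows. ∎

## 2. Calculations: Landau Levels

Let $\psi$ be real. We study the even function
$$S_\psi(k)=\iint\psi(x)\psi(y)\,e^{ik\cdot(x-y)/h}\,|e(x,y)|^2\,dx\,dy$$
through its averages
$$\operatorname{Av}f=K^{-2}\int\Theta(k/K)f(k)\,dk,\qquad K>0,$$
where $\Theta\in C_0^\infty(\mathbb R^2\setminus0)$ is even. Constants are uniform in $K$, and in $\psi,\Theta$ ranging over bounded sets of test functions. For quantities depending on $K$ or $k$, the sign $\equiv$ now includes rapid decay at infinity in that variable.

### 2.1. Matrix Elements

Let $\operatorname{Op}_\eta$ be the Weyl quantization in $z$ alone. By a *family* we mean operators
$$T(X,k,\varepsilon)=\chi(\mathcal N)\operatorname{Op}_\eta\big(\alpha(\varepsilon k,X,\varepsilon z,\varepsilon^2,\varepsilon^2\eta)\,e^{i\phi/\eta}\big)\chi(\mathcal N),\qquad\phi=\varepsilon^{-2}\varphi(\varepsilon k,X,\varepsilon z,\varepsilon^2),$$
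with the following properties.

- The function $\alpha(\varkappa,X,\zeta,\sigma,\hbar)$ is smooth and supported where $X$ is near $\bar x$ and $\varkappa,\zeta$ are small. It satisfies $\alpha(0,X,0,0,0)=\psi(X)$.
- The function $\varphi$ is real, smooth and compactly supported. Near $\operatorname{supp}\alpha$,
$$\varphi=\varkappa\cdot M(X)\zeta+O\big(|\varkappa|(|\varkappa|^2+|\zeta|^2+\sigma)\big).\tag{2.1}$$

Thus $\phi=k\cdot(Mz+\varepsilon\phi_1)$, with $\phi_1$ smooth across $\varepsilon=0$. All families coincide at $\varepsilon=0$. The matrix elements $T_{nm}=(T\Upsilon_m,\Upsilon_n)$ obey
$$T_{nm}(X,-k,-\varepsilon)=(-1)^{n+m}T_{nm}(X,k,\varepsilon).\tag{2.2}$$

For any real phase $\phi$, write $T_{nm}[b]=(\operatorname{Op}_\eta(be^{i\phi/\eta})\Upsilon_m,\Upsilon_n)$. The commutator of $\mathcal N$ with $\operatorname{Op}_\eta(u)$ has symbol $i\eta\partial_\vartheta u$. Half of their anticommutator has symbol $(\frac12|z|^2-\frac18\eta^2\Delta)u$. This gives two exact relations:
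$$T_{nm}[f_1b]=i\eta K^{-1}T_{nm}[\partial_\vartheta b],\tag{2.3}$$
$$T_{nm}[f_2b]=\tfrac\eta8\,T_{nm}\big[2i\nabla\phi\cdot\nabla b+i(\Delta\phi)b+\eta\Delta b\big].\tag{2.4}$$
The derivatives are in $z$, and
$$f_1=K^{-1}(\partial_\vartheta\phi+\lambda_n-\lambda_m),\qquad f_2=\tfrac12|z|^2+\tfrac18|\nabla\phi|^2-\tfrac12(\lambda_n+\lambda_m).$$

**Proposition 2.1.** *Every family has the form $T=\operatorname{Op}_\eta(ae^{i\phi/\eta})$. The function $a$ and its derivatives in $X,\varepsilon$ are bounded in the Schwartz class of $(z,k)$, and are $O(\eta^\infty)$ in that class outside a fixed ball. Also $a=a_0+O(\eta)$, with $a_0$ independent of $\eta$.*

*Proof.* On the support of $\alpha$ we have $|\nabla\phi|\ge c|k|$, and $|\partial_z^\beta\phi|\le C_\beta|k|$ for $\beta\ne0$. If $\lambda_n,\lambda_m\in\operatorname{supp}\chi$, then $f_2\ge c(|z|+|k|)^2$ outside a fixed ball. There each use of (2.4) gains $\eta/(|z|+|k|)$. Each derivative in $X,k,\varepsilon$ costs only fixed powers of $\eta^{-1}$ and $|z|+|k|$.

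So the outer region contributes a matrix of size $O(\eta^{-1})$ with entries $O(\eta^\infty(1+|k|)^{-\infty})$. Its symbol can be absorbed into $a$. The remaining amplitude is compactly supported, and composition with the pseudodifferential operator $\chi(\mathcal N)$ preserves the phase. ∎

### 2.2. Trace Formula

For bounded $G_1,G_2$ and small $\boldsymbol\varepsilon=(\varepsilon,\varepsilon_1,\varepsilon_2)$, define
$$\mathcal B(G_1,G_2)=\eta\operatorname{Av}\sum_{n,m}\int G_1\Big(\frac{\lambda_n-X_2}\eta\Big)\Big[G_2\Big(\frac{\lambda_m-X_2-\varepsilon_1k_1}\eta-\varepsilon_2D_{X_1}\Big)T_{nm}\Big]\overline{T_{nm}}\,dX.\tag{2.5}$$
Let $\theta=1_{(-\infty,0]}$. The separation of $e^{ik\cdot x/h}$ into a translation of $X$ and a form factor, used below, is standard for constant fields in the theory of the quantum Hall effect.

**Proposition 2.2.** *(i) There is a family, called exact, such that at $\boldsymbol\varepsilon=(\rho,\rho,\rho^2)$,*
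$$\mathcal B(\theta,\theta)=2\pi h^2\operatorname{Av}S_\psi+O\big(\hbar(1+K)^{-2}\big).$$

*(ii) There is a family, called frozen, such that at $\boldsymbol\varepsilon=(\rho,\rho,0)$,*
$$\mathcal B(\theta,\theta)\equiv(2\pi)^{-1}\operatorname{Av}\int\psi^2\,\Sigma^{\rm MW}(V_-,V_+)\,dx.$$
*At $\boldsymbol\varepsilon=0$ the same holds with $V$ in place of $V_\pm$.*

*(iii) In these three cases $\mathcal B(G_1,G_2)\equiv\mathcal B(G_2,G_1)$.*

*Proof.* (i) Take $\psi'\in C_0^\infty(\mathcal X)$ equal to 1 on $\operatorname{supp}\psi$. Then
$$S_\psi=\operatorname{Tr}\big(\psi E\psi\,e^{ik\cdot x/h}\psi'E\psi'e^{-ik\cdot x/h}\big).$$
If $\|C\|\lesssim1$ and the kernel of $C$ is $O(h^{-2})$, then
$$\|\operatorname{Av}e^{ik\cdot x/h}Ce^{-ik\cdot x/h}\|\lesssim(1+K)^{-2}.$$
For large $K$ this is Schur's test, because averaging multiplies the kernel by $\hat\Theta(K(y-x)/h)$. By Propositions 1.2 and 1.3, replacing both copies of $E$ by $\tilde E$ changes $\operatorname{Av}S_\psi$ by $O(\eta^{-1}(1+K)^{-2})$. This is the stated error, since $h^2/\eta=\hbar$. We are left with
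$$\operatorname{Tr}(\mathcal E\mathcal F_k\mathcal E\mathcal F_k^*),\qquad\mathcal F_k=\chi(\mathcal N)U^*\psi e^{i\varkappa\cdot x/\hbar}U\chi(\mathcal N),\qquad\varkappa=\rho k.$$
The exponential shifts $\zeta$ by $\varkappa$, so $\mathcal F_k\equiv0$ unless $\varkappa$ is small.

For small $\varkappa$, consider $U^*e^{is\varkappa\cdot x/\hbar}Ue^{-is\varkappa\cdot X/\hbar}$, $0\le s\le1$. By (1.1) it is a propagator whose Hamiltonian has principal symbol
$$\mathsf h_s=\varkappa\cdot\big(M(X)\zeta+O(|\varkappa||\zeta|+|\zeta|^2+\sigma)\big).$$
Realize $X_1$ as $\hbar D_{X_2}$. Use left quantization in $X$, with $X_2$ standing on the left, and Weyl quantization in $\zeta$. As the Hamiltonian is small, the WKB construction gives a symbol of the form (amplitude)$\cdot e^{i\varphi/\hbar}$ near $\zeta=0$ up to $s=1$, where
$$\partial_s\varphi=\mathsf h_s\big(X+O(\nabla_X\varphi),\ \zeta\pm\tfrac12J\nabla_\zeta\varphi\big),\qquad\varphi|_{s=0}=0.$$
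The term linear in $\varkappa$ is $s\varkappa\cdot(M\zeta+O(|\zeta|^2+\sigma))$. At $\zeta=\sigma=0$, the quadratic term is a multiple of $\varkappa\cdot MJM^T\varkappa=0$. So (2.1) holds at $s=1$.

After including the factor $U^*\psi U$ and the cutoffs, we obtain a family such that $\mathcal F_ke^{-ik\cdot X/h}$ has left symbol $T(X,k,\rho)$, modulo negligible terms.

Put $\mathcal A=(\mathcal N-X_2)/\eta$. Conjugation by $e^{ik\cdot X/h}$ sends $X_2$ to $X_2+\rho k_1$. Right multiplication by $e^{-itX_2/\eta}$ sends a left symbol $T(X)$ to $e^{-itX_2/\eta}T(X_1-\rho^2t,X_2)$. The Hilbert–Schmidt product of two operators is $(2\pi\hbar)^{-1}$ times the $L^2$ product of their left symbols. Hence
$$2\pi h^2\operatorname{Av}\operatorname{Tr}\big(G_1(\mathcal A)\mathcal F_kG_2(\mathcal A)\mathcal F_k^*\big)\equiv\mathcal B(G_1,G_2)\big|_{(\rho,\rho,\rho^2)}.$$
This proves (i). It also proves (iii) in this case, because $\mathcal F_k^*=\mathcal F_{-k}$.

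(ii) Put $x=(X_1,X_2+\frac12\varkappa_1)$. Take $\varphi=\varkappa\cdot M(x)\zeta$ and $\alpha=\psi(x)$, with cutoffs in $\varkappa,\zeta$. By the argument of Proposition 2.1, these cutoffs have a negligible effect. We use $|M^Tk|^2=|k|_x^2/F$ and the classical formula
$$\big|(e^{ik'\cdot z/\eta}\Upsilon_m,\Upsilon_n)\big|^2=\mathcal L_{nm}(|k'|^2/2\eta)$$
(see [8, §1.9]). They give
$$\mathcal B(G_1,G_2)\equiv\eta\operatorname{Av}\sum_{n,m}\chi(\lambda_n)^2\chi(\lambda_m)^2\int\psi^2\,G_1\Big(\frac{\lambda_n-s_-}\eta\Big)G_2\Big(\frac{\lambda_m-s_+}\eta\Big)\mathcal L_{nm}\Big(\frac{|k|_x^2}{2\eta F}\Big)dx,$$
where $s_\pm=x_2\pm\frac12\rho k_1$. In our coordinates $v=(\rho F,0)$, so $s_\pm=V_\pm/2F$. For $G_1=G_2=\theta$ we have $\lambda_n+\lambda_m\le2x_2$, so $\chi$ can be dropped. The symmetry follows from $k\mapsto-k$. At $\boldsymbol\varepsilon=0$ the computation is the same with $s_\pm=x_2$. ∎

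## 3. Calculations: Short and Long Times

Let $\chi_0$ be an even cutoff, equal to 1 near 0 and supported in a small interval $(-t_0,t_0)$. As in the usual Tauberian method, split
$$\theta=G+R,\qquad G(s)=\frac i{2\pi}\int\frac{\chi_0(t)}{t+i0}\,e^{its}\,dt.$$
The function $R$ decays rapidly, and $R'$ is a point mass at 0 plus a Schwartz function. Put $\Lambda=K/\eta$.

Until Subsection 3.3 we take $K\le K_0$, with $K_0$ large and fixed. An *amplitude* is a function $b(X,z,k,\boldsymbol\varepsilon)$, defined for $|k|\asymp K$ and supported in $X$ near $\bar x$. We require that $b$ and all its derivatives $\partial_X,\partial_{\boldsymbol\varepsilon},K\partial_k$ be bounded in the Schwartz class of $z$, and be $O(\eta^\infty)$ there outside a fixed ball. The symbol $a$ of Proposition 2.1 is an example.

### 3.1. Short Times

**Proposition 3.1.** *(i) For every family there is a function $\mathcal B_0(\boldsymbol\varepsilon)$, independent of $\eta$, such that*
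$$\|\mathcal B(\theta+R,G)-\mathcal B_0\|_{C^2_{\boldsymbol\varepsilon}}\le C\eta.$$

*(ii) Let $b_{nm}$ range over a bounded set of amplitudes, and let $\mathsf w\ge0$ be integrable. Then*
$$\eta\sum_{\lambda_n,\lambda_m\in\operatorname{supp}\chi}K^{-2}\iint_{|k|\asymp K}\Big|R\Big(\frac{\lambda_n-X_2}\eta\Big)\Big|\,\mathsf w\Big(\frac{\lambda_m-X_2-\varepsilon_1k_1}\eta\Big)\big|T_{nm}[b_{nm}]\big|^2\,dk\,dX\le\frac{C\eta\|\mathsf w\|_{L^1}}{1+\Lambda}.\tag{3.1}$$

*Proof.* Consider, more generally, $T=\operatorname{Op}_\eta(be^{i\phi/\eta})$ with an amplitude $b$ and a smooth real phase $\phi=k\cdot(\pm Mz+O(|\boldsymbol\varepsilon|))$. Let $G_2(s)=\int\hat G_2(t)e^{its}dt$, where either $G_2=G$ or $\hat G_2\in C_0^\infty(-t_0,t_0)$. Fix $X$ and $n$ with $\lambda_n\le C$, and put $\lambda=\lambda_n-X_2$. The averaged sum over $m$ in (2.5) equals
$$Z_n(X)=\operatorname{Av}\int\hat G_2(t)\,e^{it\lambda/\eta}\,(W\Upsilon_n,\Upsilon_n)\,dt,$$
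where
$$W=e^{-it\varepsilon_1k_1/\eta}\,T(X_1-\varepsilon_2t,X_2)\,e^{it\mathcal N/\eta}\,T(X)^*\,e^{-it\mathcal N/\eta}.$$

Conjugation by $e^{it\mathcal N/\eta}$ rotates Weyl symbols. Modulo $O(\eta^\infty)$, the amplitudes are supported in a fixed ball, where the phases are nearly linear in $z$. So stationary phase applies to the composition. The critical value vanishes at $t=0$ and at $k=0$. At $\boldsymbol\varepsilon=0$ it is the phase of a product of two translations. Therefore, modulo $O(\eta^\infty)$,
$$W=\operatorname{Op}_\eta(ce^{it\Psi/\eta}),\qquad\Psi=\tfrac12|z+\tilde k|^2-\tfrac12|z|^2+k\cdot O(|t|+|\boldsymbol\varepsilon|),\qquad\tilde k=\pm JM^Tk.$$
Here $\Psi$ is smooth and $c$ is compactly supported in $z$. For a family, $c=c_0+O(\eta)$.

Choose $d>0$ with $X_2\ge8d^2$ on the support; this uses $V>0$. Then take $t_0$ and $|\boldsymbol\varepsilon|$ small. Split $c=c'+c''$, with $|z+\tilde k|\le2d$ on $\operatorname{supp}c'$ and $|z+\tilde k|\ge d$ on $\operatorname{supp}c''$.

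*The part $c'$.* Apply (2.4) with $m=n$ and phase $t\Psi$. It shows that only $|\frac12|z|^2-\lambda_n|\le2d^2$ matters, modulo $O(\eta^\infty)$. There $\partial_t(t\lambda+t\Psi)\le-d^2$. If $\hat G_2$ is smooth, the contribution is therefore $O(\eta^\infty)$. If $G_2=G$, it is the diagonal element of $\operatorname{Op}_\eta(\operatorname{Av}c'|_{t=0})$, up to $O(\eta^\infty)$.

*The part $c''$.* Here $|\nabla_k\Psi|$ is bounded below, and $\Psi/K$ is uniformly smooth in $k/K$. Hence
$$\beta(s,t)=\operatorname{Av}\big(c''e^{is\Psi/K}\big)$$
is a Schwartz function of $s$, uniformly with all derivatives in $t,X,z,\boldsymbol\varepsilon$. The contribution to $Z_n$ is the diagonal element of the operator with symbol
$$P=\int\hat G_2(t)\,e^{it\lambda/\eta}\beta(\Lambda t,t)\,dt.$$
In particular,
$$|Z_n(X)|\le C(1+\Lambda)^{-1}\qquad\text{if }\hat G_2\text{ is smooth}.\tag{3.2}$$

*Proof of (i).* For $G_2=G$, compare $P$ with the uniformly bounded symbol
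$$P_0=\frac i{2\pi}\int\frac{e^{is\lambda/K}}{s+i0}\,\beta(s,0)\,ds.$$
If $\Lambda\ge1$, write $\chi_0(t)\beta(s,t)=\beta(s,0)+t\beta_1(s,t)$ and substitute $t=s/\Lambda$. This gives
$$P-P_0=O\big(\Lambda^{-1}(1+|\lambda|/K)^{-2}\big).$$
If $\Lambda\le1$, both symbols equal $\beta(0,0)\theta(\lambda)+O((1+|\lambda|/\eta)^{-2})$. In either case, $P-P_0$ and its derivatives in $X,z,\boldsymbol\varepsilon$ are $O(\varpi(\lambda))$, where $\int\varpi\,d\lambda\le C\eta$.

The $n$-th diagonal element of an operator with a uniformly Schwartz symbol is the mean of that symbol over $|z|^2=2\lambda_n$, up to $O(\eta)$. To see this, average the symbol over rotations and apply the functional calculus for $\mathcal N$. Consequently, in $C^2_{\boldsymbol\varepsilon}$,
$$Z_n(X)=Z^0(\lambda,X)+O(\eta+\varpi(\lambda)).$$
Here $Z^0$ is the mean of $P_0+\operatorname{Av}c'|_{t=0}$ over $|z|^2=2(\lambda+X_2)$, computed with $c_0$ in place of $c$. It is independent of $\eta$. For fixed $\lambda$ it is uniformly Lipschitz in $X_2\ge-\lambda$, as are its $\boldsymbol\varepsilon$-derivatives.

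Use $\lambda$ instead of $X_2$ as the integration variable in (2.5). Then $\eta\sum_nZ^0(\lambda,X_1,\lambda_n-\lambda)$ is a Riemann sum with error $O(\eta)$. The weight $R(\lambda/\eta)$ contributes $O(\eta)$. This proves (i) with
$$\mathcal B_0=\iint_{-X_2\le\lambda\le0}Z^0\,d\lambda\,dX.$$

*Proof of (ii).* First let $b_{nm}=b$ be independent of $n,m$. There is a Schwartz function $G_2\ge|R|$ with $\hat G_2\in C_0^\infty(-t_0,t_0)$. To construct it, convolve $\sup_{|s'-s|\le1}|R(s')|$ with a nonnegative function that is at least 1 on $[-1,1]$ and has such a Fourier transform.

Put $Y=X_2+\varepsilon_1k_1$. Apply (3.2) to $T(X_1,Y-\varepsilon_1k_1)^*$, with parameters $-\varepsilon_1$ and $\varepsilon_2=0$, and with a nonnegative $\Theta$. For each fixed $m,X_1,Y$ we get
$$K^{-2}\int_{|k|\asymp K}\sum_n\Big|R\Big(\frac{\lambda_n-X_2}\eta\Big)\Big|\,|T_{nm}[b]|^2\,dk\le\frac C{1+\Lambda}.$$
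Integration against $\mathsf w((\lambda_m-Y)/\eta)\,dY\,dX_1$ gives a factor $O(\eta\|\mathsf w\|_{L^1})$. There are $O(\eta^{-1})$ values of $m$, so (3.1) follows.

In general, cut $b_{nm}$ off to a ball in $z$, with error $O(\eta^\infty)$, and expand it in a Fourier series:
$$b_{nm}=\sum_jc_{nmj}(X,k,\boldsymbol\varepsilon)\,\chi_1(z)e^{ij\cdot z},$$
where $j$ runs over a lattice and $\chi_1$ is a fixed cutoff. The coefficients decay rapidly in $j$, uniformly in the other variables. The constant in (3.1) for $b=\chi_1e^{ij\cdot z}$ grows at most polynomially in $j$. Minkowski's inequality finishes the proof. ∎

### 3.2. Long Times

A derivative of $T_{nm}$ in $\varepsilon$ costs a factor $\Lambda$. In the spirit of Moser's deformation argument, we exchange it for a derivative in $k$.

We use Malgrange's division theorem [9, Theorem 7.5.6] in this form. If a smooth $f(y,\tau)$ vanishes to order exactly two in $y$ at a point, then near that point every smooth $u$ can be written as $c_0(\tau)+c_1(\tau)y+u'f$, with $c_0,c_1,u'$ smooth.

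**Proposition 3.2.** *Let $\lambda_n,\lambda_m\in\operatorname{supp}\chi$. There is a real function $c_1(X,k,\varepsilon)$, depending on $n,m$, with the following property. For all amplitudes $b_1,b_2$ there are amplitudes $b_1',b_2'$ such that*
$$(\partial_\varepsilon-c_1k\cdot\partial_k)\big(T_{nm}[b_1]\overline{T_{nm}[b_2]}\big)=T_{nm}[b_1']\overline{T_{nm}[b_2]}+T_{nm}[b_1]\overline{T_{nm}[b_2']}.\tag{3.3}$$
*The amplitudes $b_j'$, the function $c_1$, and its derivatives $\partial_X,\partial_\varepsilon,K\partial_k$ are bounded uniformly in $n,m,K,\eta$.*

*Proof.* Put $y_1=K^{-1}\partial_\vartheta\phi$ and $y_2=K^{-1}k\cdot\partial_k\phi$. At $\varepsilon=0$ these are orthogonal linear functions of $z$, each of norm $|M^Tk|/K$. For small $\varepsilon$ they are therefore coordinates on a large square containing the ball on which the amplitudes live. In these coordinates,
$$f_1=y_1+\nu,\qquad\nu=(\lambda_n-\lambda_m)/K,\qquad\partial_{y_2}^2f_2\ge c>0.$$
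We claim that on this square
$$K^{-1}\partial_\varepsilon\phi=c_0+c_1y_2+u_1f_1+u_2f_2,\tag{3.4}$$
with real, uniformly smooth coefficients, and with $c_0,c_1$ independent of $z$.

If $|\nu|$ is large, divide by $f_1$. Otherwise all data depend smoothly on $(X,k/K,K,\varepsilon,\nu,\lambda_n+\lambda_m)$, which ranges over a compact set that includes $K=0$. By a partition of unity it suffices to work near one value of these parameters.

Modulo $f_1$, we may restrict to the line $y_1=-\nu$. There $f_2$ is strictly convex, so it has at most two zeros counted with multiplicity. If the zeros are simple, choose $c_0+c_1y_2$ by interpolation at them. At a double zero, use Malgrange's theorem. Away from the zeros, divide by $f_2$. This proves (3.4).

Now
$$\partial_\varepsilon T_{nm}[b]=T_{nm}[\partial_\varepsilon b]+i\Lambda T_{nm}[K^{-1}(\partial_\varepsilon\phi)b],$$
$$k\cdot\partial_kT_{nm}[b]=T_{nm}[k\cdot\partial_kb]+i\Lambda T_{nm}[y_2b].$$
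By (2.3) and (2.4), the factors $f_1$ and $f_2$ in (3.4) absorb $\Lambda$. Thus
$$(\partial_\varepsilon-c_1k\cdot\partial_k)T_{nm}[b]=i\Lambda c_0T_{nm}[b]+T_{nm}[b'].$$
Since $c_0$ is real, the large terms cancel in the product (3.3). ∎

**Proposition 3.3.** *Put $\mathcal C(\boldsymbol\varepsilon)=\mathcal B(R,R)$. For $0\le\varepsilon_2\le\rho^2$,*
$$|\mathcal C(\rho,\rho,\varepsilon_2)-\mathcal C(0,\rho,0)|\le C\rho^2\eta.\tag{3.5}$$
*Moreover,*
$$|\mathcal C(\varepsilon,\varepsilon_1,0)|\le\frac{C\eta}{1+\Lambda},\qquad|\mathcal C(0,\rho,0)-\mathcal C(0)|\le C\rho\eta.\tag{3.6}$$

*Proof.* The first bound in (3.6) is (3.1) with $\mathsf w=|R|$.

*Step 1: removing $\varepsilon_2$.* Let $\delta=\varepsilon_2(1+\Lambda)$. By the form of $R'$ and the decay of $R$,
$$|R(s-\delta\tau)-R(s)|\le C(1+\tau^2)^2\,\mathsf w(s),$$
where
$$\mathsf w(s)=(1+|s|/\delta)^{-2}+\min(1,\delta)(1+|s|)^{-2},\qquad\|\mathsf w\|_{L^1}\le C\delta.$$
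Since $\partial_X\phi=O(K)$ for bounded $z$, we have $\big(1+(1+\Lambda)^{-2}D_{X_1}^2\big)T_{nm}=T_{nm}[b]$ for an amplitude $b$. Plancherel's theorem in $X_1$ and (3.1) give
$$|\mathcal C(\rho,\rho,\varepsilon_2)-\mathcal C(\rho,\rho,0)|\le\frac{C\eta\delta}{1+\Lambda}=C\eta\varepsilon_2.$$

*Step 2: no drift.* At $\varepsilon_1=\varepsilon_2=0$, the two factors $R$ do not depend on $k$. Differentiate twice in $\varepsilon$, each time using (3.3) and integrating by parts in $k$. The Cauchy–Schwarz inequality and (3.1) give $|\partial_\varepsilon^2\mathcal C(\varepsilon,0,0)|\le C\eta$. By (2.2), $\mathcal C(\varepsilon,0,0)$ is even. Hence
$$|\mathcal C(\rho,0,0)-\mathcal C(0)|\le C\rho^2\eta.$$

*Step 3: the drift.* The difference $\mathcal C(\varepsilon,\rho,0)-\mathcal C(\varepsilon,0,0)$ is (2.5) with the second weight replaced by
$$\Delta=R(s-\rho k_1/\eta)-R(s),\qquad s=(\lambda_m-X_2)/\eta.$$
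We may mollify this copy of $R$, since only $\|R'\|_{L^1}$ will enter. Then
$$|\Delta|\le C\Lambda\int_0^\rho|R'(s-\varepsilon_1k_1/\eta)|\,d\varepsilon_1,\qquad|k\cdot\partial_k\Delta|\le C\rho\Lambda\,|R'(s-\rho k_1/\eta)|.$$
By (3.1), either weight contributes at most $C\rho\Lambda\eta/(1+\Lambda)\le C\rho\eta$. This proves the second bound in (3.6). One use of (3.3) and one integration by parts in $k$ now give
$$\big|\partial_\varepsilon\big(\mathcal C(\varepsilon,\rho,0)-\mathcal C(\varepsilon,0,0)\big)\big|\le C\rho\eta.$$
Integrating over $0\le\varepsilon\le\rho$ and adding Steps 1 and 2, we obtain (3.5). ∎

### 3.3. Main Theorem

**Proposition 3.4.** *Let $\Sigma$ be given by (0.6). For all $K>0$,*
$$\Big|\operatorname{Av}\Big((2\pi h)^2S_\psi-\int\psi^2\,\Sigma\,dx\Big)\Big|\le C\hbar\,(1+K)^{-2},\tag{3.7}$$
$$\Big|\operatorname{Av}\int\psi^2\big(\Sigma-\Sigma^{\rm MW}(V,V)\big)dx\Big|\le C\big(\hbar+\eta\min(\rho,\eta/K)\big)(1+K)^{-2},\tag{3.8}$$
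$$\Big|\operatorname{Av}\int\psi^2\big(\Sigma^{\rm MW}(V,V)-\Sigma^{\rm W}(V,V)\big)dx\Big|\le C\eta\,(1+K)^{-2}.\tag{3.9}$$

*Proof.* Let $K\le K_0$. For a family, put
$$\mathcal D(\boldsymbol\varepsilon)=\big(\mathcal B(\theta+R,G)-\mathcal B_0\big)+\mathcal C.$$
By (2.2), $\mathcal B(\theta+R,G)$ is even in $(\varepsilon,\varepsilon_1)$. So is its limit $\mathcal B_0$. By Proposition 3.1(i), the bracket therefore differs from its value at 0 by $O(\eta(\varepsilon^2+\varepsilon_1^2+|\varepsilon_2|))$. Together with Proposition 3.3 this gives
$$\begin{gathered}\mathcal D(\rho,\rho,\varepsilon_2)=\mathcal D(0,\rho,0)+O(\hbar)\qquad(0\le\varepsilon_2\le\rho^2),\\ \mathcal D(0,\rho,0)=\mathcal D(0)+O\big(\hbar+\eta\min(\rho,\Lambda^{-1})\big),\qquad\mathcal D(0)=O(\eta).\end{gathered}\tag{3.10}$$

For $K\ge K_0$, all matrix elements are $O((\eta/K)^\infty)$ with all derivatives, by Proposition 2.1. Take $\mathcal B_0=0$ and $c_1=0$, and use this bound in place of Proposition 3.1. The same steps then give (3.10) with an additional factor $K^{-2}$.

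In the three cases of Proposition 2.2, the symmetry (iii) gives $\mathcal D\equiv\mathcal B(\theta,\theta)-\mathcal B_0$. By (3.10), $\mathcal B_0$ is then the limit of $\mathcal B(\theta,\theta)$ as $h\to0$ with $\mu$ and $K$ fixed. This limit is given by the leading Weyl law: approximate $\theta$ by smooth functions and use the symbolic calculus. It equals
$$(2\pi)^{-1}\operatorname{Av}\int\psi^2\,\Sigma^{\rm W}(V,V)\,dx$$
for the exact family, and also at $\boldsymbol\varepsilon=0$. For the frozen family at $(\rho,\rho,0)$, it is the same expression with $\Sigma^{\rm W}(V_-,V_+)$.

Finally, $\mathcal D(0,\rho,0)$ is the same for all families. So the first line of (3.10) equates the exact and frozen values of $\mathcal D$ up to $O(\hbar)$, which is (3.7). The second line gives (3.8) and (3.9). ∎

The averaged functions are even in $k$, so $\Theta$ need not be even. By polarization, Proposition 3.4 extends to complex $\psi$ and to the associated symmetric bilinear forms. In particular, $\psi^2$ in (3.8) and (3.9) may be replaced by any function in $C_0^\infty(\mathcal X)$. By homogeneity, the constants are bounded by products of seminorms of the test functions.

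**Proposition 3.5.** *For every compact $B'\subset B$,*
$$\iint_{B'\times B'}|x-y|^{2-\kappa}|e(x,y)|^2\,dx\,dy\le C\mu^{-1}h^{-1-\kappa}.$$

*Proof.* Let $K\to0$ in the polarized form of (3.7). Modulo $O(\eta^{-1})$, the integral $\iint\psi(x)\psi'(y)|e|^2$ then depends only on the product $\psi\psi'$. Expanding $|x-y|^2$ gives
$$\iint\psi(x)\psi(y)|x-y|^2|e|^2\,dx\,dy=O(\eta^{-1}).$$
At a fixed distance from the diagonal, use Proposition 1.3 with small charts and the inequality $\|C\|_2^2\le\|C\|\|C\|_1$. Altogether $\iint_{B'\times B'}|x-y|^2|e|^2\le C\eta^{-1}$. It remains to use $|r|^{2-\kappa}\le h^{-\kappa}|r|^2+h^{2-\kappa}$ and Proposition 1.2(i). ∎

**Theorem 3.6.** *Assume (0.3), and let $0<\kappa<2$. There are constants $\mu_0$ and $C$ such that for all $\mu_0\le\mu\le h^{-1}$,*
$$\Big|\,I-\mathcal I^{\rm W}-\mathcal I\big[\Sigma^{\rm MW}(V_-,V_+)-\Sigma^{\rm W}(V_-,V_+)\big]\Big|\le C\mu^{-1}h^{-1-\kappa}.$$

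*Proof.* We use only that $w$ is compactly supported and satisfies $|\partial_x^\alpha\partial_r^\beta w|\le C|r|^{-\kappa-|\beta|}$. These bounds imply
$$|\partial_x^\alpha\partial_\xi^\beta\hat w|\le C|\xi|^{\kappa-2-|\beta|}.$$
By a partition of unity, assume that the $x$-support of $w$ lies in one set $\mathcal X$. Take $\psi=1$ near that support.

Let $x'=\Xi(x)$ be the coordinates of Section 1, and put $w'(\Xi(x),D\Xi(x)r)=w(x,r)$. Expression (0.5) is invariant under this substitution. Indeed, $k$ is a covector, $v$ is a vector up to an irrelevant sign, and $\Sigma\,dx$ and $\hat w\,dk$ are invariant.

The midpoints of $x,y$ in the two coordinate systems differ by $O(|x-y|^2)$. The differences $x-y$, transported at the midpoint, differ by $O(|x-y|^3)$. So the original weight differs from
$$\psi(x')\psi(y')\,w'\big(\tfrac{x'+y'}2,\,x'-y'\big)$$
by $O(|x-y|^{2-\kappa})$. By Proposition 3.5 we may use the latter weight. We drop the primes.

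Let $\tilde w(\ell,\xi)$ be the Fourier transform of $\hat w$ in $x$, and put $\psi_\ell=\psi e^{i\ell\cdot x/2}$. Then
$$I=(2\pi)^{-4}h^{-2}\iint\tilde w(\ell,k/h)\,S_{\psi_\ell}(k)\,d\ell\,dk+O(\mu^{-1}h^{-1-\kappa}).$$
Replacing $S_{\psi_\ell}$ by $(2\pi h)^{-2}\int\psi_\ell^2\,\Sigma\,dx$ produces exactly $\mathcal I[\Sigma]$. To bound the error, decompose
$$\tilde w(\ell,k/h)=\sum_{K\in2^{\mathbb Z}}(K/h)^{\kappa-2}\,\Theta_{K,\ell}(k/K).$$
The functions $\Theta_{K,\ell}$ are supported in a fixed annulus, and their seminorms decay rapidly in $\ell$. The seminorms of $\psi_\ell$ grow polynomially. By (3.7) the error is at most
$$Ch^{-2}\hbar\sum_{K\in2^{\mathbb Z}}(K/h)^\kappa(1+K)^{-2}\le C\mu^{-1}h^{-1-\kappa},\tag{3.11}$$
because $0<\kappa<2$. ∎

## 4. Calculations: Weyl Approximations

For $0<t\le1$ put
$$\mathsf m(t)=\begin{cases}t^\kappa,&\kappa<1,\\ t(1+|\log t|),&\kappa=1,\\ t,&\kappa>1,\end{cases}$$
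and put $\mathsf m(t)=1$ for $t\ge1$. Let $w_0(x,r)=\psi_1(x)\psi_2(x)\Omega(x,x;r)$. Let $\bar w(x)$ be the mean of $w_0(x,\cdot)$ over the unit circle of the metric $(g_{jl})=(g^{jl})^{-1}$.

**Theorem 4.1.** *Under the assumptions of Theorem 3.6,*
$$|I-\mathcal I^{\rm MW}|\le Ch^{-1-\kappa}\big(\mu^{-1}+\mathsf m(\mu^2h)\big),\tag{4.1}$$
$$|I-\mathcal I^{\rm W}|\le Ch^{-1-\kappa}\big(\mu^{-1}+\mu\,\mathsf m(\mu h)\big).\tag{4.2}$$
*If $\kappa<1$, then moreover*
$$\begin{aligned}I=\mathcal I^{\rm W}&+\frac{\Gamma(-1-\kappa)}{2\pi\,\Gamma(-\kappa/2)^2}\,\mu^{1+\kappa}h^{-1}\int\bar w\,F^{1+\kappa}V^{-\kappa/2}\sqrt g\,dx\\&+O\big(\mu^{-1}h^{-1-\kappa}+\mu^2h^{-\kappa}+(\mu+\mu^{2\kappa})h^{-1}\big).\end{aligned}\tag{4.3}$$

*Proof.* Summing (3.8) as in (3.11) gives (4.1), since
$$\sum_{K\in2^{\mathbb Z}}K^\kappa(1+K)^{-2}\min(1,t/K)\le C\,\mathsf m(t).$$

It remains to evaluate $\mathcal I^{\rm MW}-\mathcal I^{\rm W}$. The function $\hat w-\hat w_0$ satisfies symbol estimates of order $\kappa-3$ for $|\xi|\ge1$, and homogeneous estimates of order $\kappa-2$ for $|\xi|\le1$. By (3.9), its contribution is $O(\mu h^{-1-\kappa}\mathsf m(h))$. This is admissible in both (4.2) and (4.3).

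For $w_0$ we return to the variable $r$. Put
$$s=\kappa/2,\qquad b=\frac{\mu F}{2h},\qquad\nu=\frac V{2\mu hF},\qquad N=\lfloor\nu+\tfrac12\rfloor,\qquad u=b\sum g_{jl}r_jr_l.$$
The frozen magnetic and non-magnetic kernels have moduli
$$\pi^{-1}b\sqrt g\,|L^1_{N-1}(u)|e^{-u/2}\qquad\text{and}\qquad\pi^{-1}b\sqrt g\,\sqrt{\nu/u}\,|J_1(2\sqrt{\nu u})|,$$
where $L^1_{-1}=0$. Hence the contribution of $w_0$ is
$$\pi^{-1}\int\bar w\,b^{1+s}\big(c_N-\alpha\nu^{1+s}\big)\sqrt g\,dx,\qquad c_N=\int_0^\infty u^{-s}L^1_{N-1}(u)^2e^{-u}\,du.\tag{4.4}$$
By the Weber–Schafheitlin integral,
$$\alpha=2^{1+\kappa}\int_0^\infty t^{-1-\kappa}J_1(t)^2\,dt=\frac{\Gamma(1-s)\Gamma(1+\kappa)}{\Gamma(1+s)^2\,\Gamma(2+s)}.$$

Expand $L_n^1=\sum_j\frac{(1+s)_j}{j!}L_{n-j}^{-s}$ and use orthogonality. This gives
$$\sum_{N\ge1}c_Nt^{N-1}=\Gamma(1-s)\,(1-t)^{s-1}\,{}_2F_1(1+s,1+s;1;t).$$
Put $y=1-t$. For $\kappa\ne1$, Gauss's connection formula shows that as $y\to0$ the right side equals
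$$\alpha\Gamma(2+s)\big(y^{-2-s}-\tfrac s2y^{-1-s}\big)+\beta\,\Gamma(1-s)\,y^{s-1}+O(|y|^{-s}),\qquad\beta=\frac{\Gamma(-1-\kappa)}{\Gamma(-s)^2}.$$
For $\kappa=1$, the last two terms are replaced by $O(|y|^{-1/2}|\log y|)$.

The function is holomorphic in $\mathbb C\setminus[1,\infty)$. By the transfer theorem [10], an error $O(|y|^{-s}|\log y|^j)$ in such a function contributes $O(N^{s-1}\log^jN)$ to its coefficients. The coefficient of $t^{N-1}$ in $y^{-a}$ is $\Gamma(N-1+a)/(\Gamma(a)\Gamma(N))$. The terms of order $N^s$ cancel, and we obtain
$$c_N=\alpha N^{1+s}+\beta N^{-s}+O(N^{s-1})\qquad(\kappa\ne1),$$
$$c_N=\alpha N^{3/2}+O\big(N^{-1/2}\log(N+1)\big)\qquad(\kappa=1).$$

Since $\nu$ is bounded below, for $\kappa\ne1$ it follows that
$$c_N-\alpha\nu^{1+s}=\alpha(1+s)\nu^s(N-\nu)+\beta\nu^{-s}+O(\nu^{s-1}).$$
The function $N-\nu$ is periodic in $\nu$ with mean zero, and $|\nabla\nu|\asymp(\mu h)^{-1}$ by (0.3). One integration by parts therefore gains a factor $\mu h$ in the first term. So the first and last terms contribute $O(\mu^2h^{-\kappa})$ to (4.4).

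The middle term gives the expression displayed in (4.3), because
$$b^{1+s}\nu^{-s}=\tfrac12\mu^{1+\kappa}h^{-1}F^{1+\kappa}V^{-\kappa/2}.$$
For $\kappa=1$, the same computation bounds (4.4) by $C\mu^2h^{-1}(1+|\log\mu h|)$. Finally combine these estimates with (4.1). For (4.2) use $\mathsf m(\mu^2h)\le\mu\,\mathsf m(\mu h)$, and for (4.3) use $\mathsf m(t)\le t^\kappa$. ∎

**Remark 4.2.** Estimate (4.2) is (0.7). It shows that the Weyl expression alone gives the sharp remainder in the following ranges:

- $\mu\le h^{-\kappa/(2+\kappa)}$ if $\kappa<1$;
- $\mu\le(h|\log h|)^{-1/3}$ if $\kappa=1$;
- $\mu\le h^{-1/3}$ if $\kappa>1$.

Let $\kappa<1$, and suppose the integral in (4.3) does not vanish. This is the case for $\omega=|x-y|^{-\kappa}$ and real $\psi_1=\psi_2\ne0$. Then the first threshold cannot be raised. Indeed, when $\mu h\to0$ and $\mu h^{\kappa/(2+\kappa)}\to\infty$, the remainder in (4.3) is $o(\mu^{1+\kappa}h^{-1})$.
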